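\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kmax}{K^{\D}_{\mathit{max}}}
\newcommand{\kmin}{K^{\D}_{\mathit{min}}}
\newcommand{\kamax}{\mathit{KA}^{\D}_{\mathit{max}}}
\newcommand{\kamin}{\mathit{KA}^{\D}_{\mathit{min}}}

\title{A coding theorem for $K_{\mathit{max}}$, $K_{\mathit{min}}$\\
and the optimal constant in Solovay's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non halting machine which outputs an increasing sequence in a computable
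partially ordered set determines a limit. We prove that a limit which a
probabilistic machine reaches with probability $2^{-h}$ is also reached by a
deterministic program of length $h+O(h^{3/4}\log^{1/4}h)$. Thus the coding
theorem holds, up to a sublinear term, for the complexities $\kmax$ and $\kmin$
of Ferbus-Zanda and Grigorieff, on every computable order $\D$.

In particular, the complexity $I(A)$ of enumerating a set $A$ of integers and
the negative logarithm $H(A)$ of its enumeration probability satisfy
$I(A)\leq(1+o(1))H(A)$. Solovay proved such an inequality in 1977 with the
constant $3$, and the best known constant was $2$. The constant $1$ is optimal.

The proof is a strategy with $k^{1+o(1)}$ cats in the game of cats and ants,
where the known strategies use a number of cats quadratic in $k$.
\end{abstract}

\tableofcontents

%
\section{Introduction}\label{s:intro}
%
\subsection{If a random non halting program often reaches an object, does a
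short one reach it?}

Consider two experiments with a machine which tosses a fair coin.
\begin{itemize}
\item[-] In the first one, the machine prints an integer and halts.
\item[-] In the second one, it runs forever and prints integers from time to
time. The outcome is the set of all printed integers.
\end{itemize}
Suppose that some outcome has probability greater than $2^{-h}$. How many bits
does a program need in order to produce this outcome without the coin?

For the first experiment, $h+O(\log h)$ bits suffice. Fewer than $2^h$ outcomes
are that likely, they can be enumerated, and each one is described by its rank.
This is a weak form of the coding theorem, cf.\ Levin, 1974 \cite{levin}.

For the second experiment this argument fails. A set which looks likely at some
moment may later lose its probability to larger sets, and the program assigned
to it cannot erase what it has printed. Programs must therefore be reused, and
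a program can only be reused for a superset of its current output.

The same question arises whenever the current output may only increase in some
computable partial order $\D$. The complexities $\kmax$ and $\kmin$ of the
limits of such computations were introduced in Ferbus-Zanda \& Grigorieff, 2006
\cite{fg}, where they are compared with ordinary Kolmogorov complexity and with
its relativization to $\emptyset'$. For the prefix order, cf.\ also Becher \&
Figueira \& Nies \& Picchi, 2005 \cite{bfnp}. Here we compare them with a
priori probability.

\subsection{Solovay's inequality}\label{ss:solovay}

A set which is enumerated with positive probability is computably enumerable,
cf.\ de Leeuw \& Moore \& Shannon \& Shapiro, 1956 \cite{lmss}. Following
Chaitin, 1976 \cite{chaitin}, let $I(A)$ be the length of a shortest
self-delimiting program enumerating $A\subseteq\bbbn$, and let $2^{-H(A)}$ be
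the probability that a universal probabilistic machine enumerates $A$. Clearly
$H(A)\leq I(A)+O(1)$. Solovay, 1977 \cite{solovay}, proved that
\begin{equation}\label{eq:solovay}
I(A)\leq\alpha H(A)+O(\log H(A))
\end{equation}
with $\alpha=3$. Vereshchagin, 2007 \cite{ver}, obtained $\alpha=2$ for finite
sets. Shekhovtsov \& Vereshchagin \& Zakharov \cite{svz} showed that bounds for
finite sets extend to all sets, so that \eqref{eq:solovay} holds with
$\alpha=2$. The best constant was only known to lie between $1$ and $2$.

These upper bounds come from a strategy in a game due to Martin, and Ageev,
2002 \cite{ageev}, showed that this game cannot give a constant below $2$. The
game which does govern the constant is Vereshchagin's game of cats and ants,
cf.\ \cite{ver,svz}. Ants move upwards in a partial order. Whenever a fraction
$1/k$ of them meet, a cat must join them, and cats also move upwards only. The
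number of cats needed was known to be $\Omega(k)$ and $O(k^2)$.

\subsection{Main theorems}

The first theorem (Thm.\ref{thm:coding}) is a coding theorem for all computable
partial orders: a limit with a priori probability $2^{-h}$ has complexity at
most
$$
h+O(h^{3/4}\log^{1/4}h).
$$
The limit may be an element of the order or an infinite ideal. As a result,
\eqref{eq:solovay} holds for every $\alpha>1$ (Cor.\ref{cor:solovay}).

It is deduced from the second theorem (Thm.\ref{thm:game}), which states that
$k^{1+o(1)}$ cats suffice, however long the game lasts.

\subsection{The idea of the strategy}

If cats could be cut into pieces, they would simply travel with the ants. Now,
cats which stand on a small number of chains can nearly be cut into pieces,
since shares in the cats of one chain can be traded for a whole cat. So we keep
a stock of cats on a few chains, called \emph{trunks}, and let shares in this
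stock circulate as \emph{cash}.

The cash is spent on \emph{teams}. A team plays a much smaller instance of the
game, using the induction hypothesis. When its work is over, its cats go back
to the stock as the trunks pass above them.

Everything depends on the choice of the smaller instances. In
\S\ref{s:hubs} they are attached to a hierarchy of meetings of increasing mass,
called \emph{hubs}. The key fact (Lemma \ref{l:escape}) is that a long history
of hubs of one level forces hubs of the next level to appear. The hubs of the
last level are so heavy that they lie on a few chains, and these are the
trunks. In \S\ref{s:cats} we set up the accounts and check that cash never runs
out.

\subsection{Notations}\label{ss:notation}

1. $\log$ is the binary logarithm and
$$
\delta(n)=(n+2)^{3/4}\,(\log(n+2))^{1/4}.
$$
2. A subset $X$ of a partial order is an \emph{upper set} if it contains every
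element above one of its elements. An \emph{ideal} is a non empty subset which
is closed downwards and contains an upper bound of any two of its elements. The
\emph{width} is the largest size of an antichain.

%
\section{Limits of infinite computations and the game of cats and ants}
\label{s:defs}
%
\subsection{Complexity and a priori probability of an ideal}

Let $\D=(D,\leq)$ be a computable partially ordered set, i.e.\ a decidable
partial order on a copy $D$ of $\bbbn$. A \emph{monotone machine} outputs a
finite or infinite sequence $d_0\leq d_1\leq\ldots$ of elements of $D$ and need
not halt. If this sequence is non empty, we say that the machine
\emph{generates} the ideal $\{d:\exists n\ d\leq d_n\}$.

\begin{defn}
Let $A$ be an ideal of $\D$.
\\
1. $\kmax(A)$ is the least length of a finite binary input on which a fixed
optimal monotone machine generates $A$.
\\
2. $\kamax(A)$ is the negative logarithm of the probability that a fixed
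optimal monotone machine with a uniformly random infinite binary input
generates $A$.
\\
3. $\kmin$ and $\kamin$ are the same quantities for the reverse order.
\end{defn}

Since the order is decidable, any machine can be forced to be monotone. Hence
optimal machines exist, by the usual construction, and these quantities are
defined up to an additive constant.

We identify $d\in D$ with the ideal $\{d':d'\leq d\}$. A machine generates this
ideal exactly when $d$ is its greatest output, so that $\kmax(d)$ and
$\kmin(d)$ are the complexities of \cite{fg}. If $\D$ is the family of finite
subsets of $\bbbn$ ordered by inclusion, then ideals correspond to arbitrary
subsets of $\bbbn$, and to generate means to enumerate.

\subsection{The game}

We use the following version of the game of cats and ants, in which the order
is created by the meetings themselves.

\begin{defn}\label{def:game}
Let $k\geq1$ be rational. The game $G(k)$ is played against an adversary.
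\\
1. The \emph{ants} are the points of $[0,k)$. In round $x=1,2,\ldots$ the
adversary plays a \emph{request} $R_x\subseteq[0,k)$, which is a finite union
of half-open rational intervals of total length $1$.
\\
2. The \emph{vertices} are $0$ and the rounds played so far. They are ordered
by the least partial order $\preceq$ such that $0\preceq x$ for all $x$, and
$x\preceq y$ whenever $x<y$ and $R_x\cap R_y\neq\emptyset$. An ant stands on
the last vertex whose request contains it, or on $0$ if there is none.
\\
3. We have an unlimited supply of \emph{cats} on $0$. In round $x$ we move
finitely many cats upwards for $\preceq$, and we must put a cat on $x$.
\\
4. Let $\mu(X)$ be the measure of the ants and $N(X)$ the number of cats
standing in a set $X$ of vertices. A strategy has \emph{density} $C$ if, after
every round,
$$
N(X)\leq C\mu(X)\qquad\mbox{for every upper set $X$ with }0\notin X.
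$$
\end{defn}

A strategy with density $C$ uses at most $Ck$ cats. It is also a strategy with
density $C$ for every $G(k')$ with $k'\leq k$.

\subsection{The quadratic strategy}

We need one result on chain partitions.

\begin{thm}[Felsner, 1997 \cite{felsner}]\label{thm:felsner}
Suppose that the elements of a partial order of width at most $w$ are presented
one at a time, each being maximal when it is presented. There is an algorithm
which assigns each element, at once and irrevocably, to one of $w(w+1)/2$
chains.
\end{thm}

\begin{cor}\label{cor:quadratic}
$G(k)$ has a computable strategy with density $k^2$.
\end{cor}
\begin{proof}
The requests of an antichain are disjoint, so the width is at most $k$. Use one
cat for each chain, and observe that $\mu(X)\geq1$ for every non empty upper
set $X$.
\end{proof}

Felsner also proved that his bound is optimal. A better strategy must therefore
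use the ants themselves, and not only the width of the order.

%
\section{Main theorems: comparing $\kmax$ and $\kamax$}\label{s:main}
%
\subsection{The coding theorem}

\begin{thm}[Coding theorem]\label{thm:coding}
Let $\D$ be a computable partially ordered set. For every ideal $A$ such that
$h=\kamax(A)$ is finite, and in particular for every element of $D$,
$$
h-O(\log(h+2))\ \leq\ \kmax(A)\ \leq\ h+O(\delta(h)).
$$
The same holds with $\kmin$ and $\kamin$.
\end{thm}

\begin{cor}\label{cor:solovay}
For every computably enumerable $A\subseteq\bbbn$,
$$
I(A)\leq H(A)+O(\delta(H(A))).
$$
Hence \eqref{eq:solovay} holds for every $\alpha>1$. It fails for every
$\alpha<1$.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:coding} to the finite subsets of $\bbbn$. Making a
program of length $n$ self-delimiting costs $O(\log n)$ bits. The last
assertion holds because $H\leq I+O(1)$ and $H$ takes arbitrarily large finite
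values.
\end{proof}

\begin{thm}[Almost linearly many cats]\label{thm:game}
For every integer $k\geq1$, the game $G(k)$ has a strategy with density
$2^{O(\delta(\log k))}$, computable uniformly in $k$.
\end{thm}

The strategy is obtained by iterating the following step.

\begin{prop}[Induction step]\label{p:step}
Let $k$ be a sufficiently large integer and let
$$
\ell=\lceil\log k\rceil\ ,\qquad L=2^{\lceil\sqrt{\ell\log\ell}\,\rceil}.
$$
Let $J\in\bbbn$ be such that $k'=2L^{J+2}\leq k$. From a computable strategy
for $G(k')$ with integer density $C'\leq k^2$, one effectively gets a
computable strategy for $G(k)$ with integer density at most
$$
L^{32}\bigl(C'+(k/k')^3\bigr).
$$
\end{prop}

The two theorems are deduced from this proposition in \S\ref{ss:proofgame} and
\S\ref{ss:proofcoding}. The proposition is proved in \S\ref{s:hubs} and
\S\ref{s:cats}.

\begin{rem}
We do not know whether \eqref{eq:solovay} holds with $\alpha=1$, i.e.\ whether
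$\delta(h)$ can be replaced by $\log h$. A strategy with density polynomial in
$\log k$ would give this.
\end{rem}

\subsection{Proof of Theorem \ref{thm:game} (almost linearly many cats)}
\label{ss:proofgame}

Corollary \ref{cor:quadratic} deals with games of bounded size. Let $n$ be
large, let $\ell_n,L_n$ be the values of $\ell,L$ for $k=n$, and set
$M=2^{\lceil\sqrt{\ell_n\log L_n}\,\rceil}$. Then $2L_n^2\leq M$. We define a
strategy for $G(k)$ by induction on $k\leq n$.

If $k\leq M^2$, use Corollary \ref{cor:quadratic}. Otherwise $k$ is large. Take
the greatest $J$ such that $k'=2L^{J+2}\leq k/M$, so that
$k/k'\leq LM\leq M^2$. For $G(k')$ use the inductive strategy or the quadratic
one, whichever has the smaller density $C'$. Proposition \ref{p:step} gives
density at most $L_n^{32}(C'+M^6)$.

Starting from $n$, the recursion has depth $d\leq\ell_n/\log M$. So the density
for $G(n)$ is at most $(2L_n^{32})^dM^6$, and the logarithm of this number is
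$$
O\Bigl(\frac{\ell_n\log L_n}{\log M}+\log M\Bigr)
=O\bigl(\sqrt{\ell_n\log L_n}\,\bigr)=O(\delta(\log n)).
$$
This proves the theorem.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:coding} (coding theorem)}
\label{ss:proofcoding}

The lower bound is standard: a random input starts with a self-delimiting code
of a given program of length $n$ with probability $2^{-n-O(\log n)}$. For the
upper bound we adapt the ``slow ants'' of \cite{svz} to ideals and to
Definition \ref{def:game}.

\medskip\noindent
1. \emph{A computable play.}
Fix $n$ and let $k=2^n$. Identify the cylinders of $2^\bbbn$ with the dyadic
subintervals of $[0,k)$. Add a least element $\bot$ to $D$. Let $d_s(\omega)$
be the greatest output, within $s$ steps, of the optimal probabilistic machine
on input $\omega$, or $\bot$ if there is none. Each $\omega$ has a
\emph{record}, initially $\bot$.

At stage $s$ we consider an element $d\in D$, in such a way that every element
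is considered infinitely often. Let
$$
S_s=\{\omega:\mbox{record}(\omega)\leq d\leq d_s(\omega)\}.
$$
This is a finite union of cylinders which can be computed. The stage is
\emph{active} if $S_s$ has probability at least $2^{-n}$. In that case we play
a subset of $S_s$ of probability $2^{-n}$ as the next request of $G(k)$, we
label the new vertex by $d$, and we replace the record of every
$\omega\in S_s$ by $d_s(\omega)$.

Records never decrease. If two requests share $\omega$, then the record of
$\omega$ just after the first one lies between the two labels. Thus labels are
monotone along $\preceq$. Answer the requests with the strategy of Theorem
\ref{thm:game}. The labels visited by any one cat then form the output of a
monotone machine.

\medskip\noindent
2. \emph{Some input generating $A$ is active infinitely often.}
Suppose that the set $\Omega$ of inputs which generate $A$ has probability
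greater than $2^{-n}$. We claim that some $\omega\in\Omega$ belongs to $S_s$
for infinitely many active $s$.

Otherwise every $\omega\in\Omega$ has a final record, which lies in
$A\cup\{\bot\}$. The ideal $A$ has a monotone cofinal sequence. By continuity
of the measure, there are $d\in A$, a stage $s_0$ and a set
$\Omega'\subseteq\Omega$ of probability greater than $2^{-n}$ such that, for
all $\omega\in\Omega'$ and $s\geq s_0$, we have
$\mbox{record}(\omega)\leq d\leq d_s(\omega)$, and $\omega\notin S_s$ if $s$ is
active. But a stage $s\geq s_0$ which considers $d$ has $S_s\supseteq\Omega'$
and so is active, a contradiction.

\medskip\noindent
3. \emph{Some cat generates $A$.}
Let $\omega$ be as in Point 2 and let $s_1<s_2<\ldots$ be the corresponding
stages. The label given at stage $s_{a+1}$ lies between $d_{s_a}(\omega)$ and
$d_{s_{a+1}}(\omega)$. One cat visits infinitely many of these vertices, and
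its labels generate $A$.

Number the cats in the order in which they leave $0$. Then $A$ is described by
$n$ and by the number of a cat, which takes $n+O(\delta(n))$ bits. It remains
to choose $n=\lfloor h\rfloor+1$. For $\kmin$, reverse the order.\hfill$\Box$

%
\section{The hierarchy of hubs}\label{s:hubs}
%
No cat is moved in this section. We build a structure which is computed online
from the requests, and we study it for an arbitrary fixed play of $G(k)$.

\subsection{Parameters}

Let $k,\ell,L,J,k',C'$ be as in Proposition \ref{p:step} and set
$$
\eta=L^{-2},\qquad j=10\ell,\qquad t=32j^3,\qquad T=32jt,\qquad
k_i=(t+2)^i\,k .
$$
From $L^J\leq k$ we get $J\leq\sqrt{\ell/\log\ell}$, hence $\ell^J\leq L$. For
large $k$ we have $t+2\leq\ell^4$ and $13T\leq\ell^5\leq L$, and
\begin{equation}\label{eq:param}
2^{J+5}j^2\leq L,\qquad k_J\leq L^4k,\qquad
(13T)^{J+1}k_J\leq L^{10}k\leq k^2 .
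\end{equation}

\subsection{Particles, hubs and guides}\label{ss:particles}

\noindent
1. \emph{Particles.}
For each \emph{level} $i=0,\ldots,J$ there is a continuum of \emph{particles}
of total mass $k_i$. Those of level $0$ are the ants. Every particle stands on
a vertex, initially $0$. At any moment, the particles of a level form finitely
many classes with rational masses, the particles of a class having had the same
history. Classes are split whenever this is needed.

\medskip\noindent
2. \emph{Hubs.}
A \emph{hub} $u$ of level $i$ is a set of particles of level $i$ which are
brought together, at some moment, on a vertex $s(u)$ called its \emph{site}. Its
mass is denoted by $|u|$. At the start, all particles of level $i$ form the
\emph{initial} hub of that level, with site $0$. The other hubs are
\emph{ordinary} and will satisfy
$$
L^i\leq|u|\leq2L^i .
$$
Hubs are formed one at a time, and $u<v$ means that $u$ is formed before $v$.
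Different hubs may have the same site.

A particle is a \emph{member} of the last hub in which it took part. Let $r(u)$
be the current mass of the members of $u$. An ordinary hub is \emph{open} when
it is formed and may later be \emph{closed}. Independently of this, it may be
\emph{tapped}, at most once.

\medskip\noindent
3. \emph{Walks.}
For hubs $u<v$ of the same level, let $w(u,v)$ be the mass of the particles of
$v$ which were members of $u$ just before $v$ was formed. If $w(u,v)>0$, we
call $(u,v)$ an \emph{edge}. Let
$$
F(u,v)=\frac{w(u,v)}{|u|}\ ,\qquad B(v,u)=\frac{w(u,v)}{|v|}.
$$
The \emph{forward walk} has transition probabilities $F$, and stops with the
missing probability. The \emph{backward walk} has transition probabilities $B$,
the initial hub being absorbing. For every path $u_0<\ldots<u_d$,
\begin{equation}\label{eq:reverse}
|u_0|\,F(u_0,u_1)\cdots F(u_{d-1},u_d)=|u_d|\,B(u_d,u_{d-1})\cdots B(u_1,u_0).
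\end{equation}
Let $\pi(u,h)$ be the probability that the backward walk from $u$ is, after $t$
steps, on a hub whose site is $\preceq s(h)$. This is a rational number which
can be computed. The strategy itself makes no random choice.

\medskip\noindent
4. \emph{Guides.}
A particle of level $i+1$ has a \emph{phase} in $\{0,\ldots,t+1\}$ and a
\emph{guide} of level $i$, of which it is a \emph{follower}. Formally, each
class of level $i+1$ is attached to a class of level $i$, and whenever a class
is split, all classes attached to it are split in the same proportions. A class
of mass $y$ has followers of mass $y$ in each phase; this holds at the start
and will be preserved.

A follower in phase $0$ stands on the same vertex as its guide and makes all
its moves with it. This rule applies recursively through the levels. A follower
in another phase only moves when a rule below says so.

\subsection{How hubs are formed}\label{ss:rules}

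\noindent
\textbf{Round $x$.}
The ants of $R_x$ move to $x$, together with their followers in phase $0$, the
followers in phase $0$ of these, and so on. All these particles are the
\emph{visitors} of $x$. The request is \emph{covered} if some open hub, of any
level, has members of mass at least $\eta$ among the visitors. If it is not
covered, the ants of $R_x$ form a hub of level $0$ with site $x$.

\medskip\noindent
\textbf{Formation of an ordinary hub $v$ of level $i$.}
\begin{enumerate}
\item[(F1)] The particles of $v$ move to $s(v)$ and become members of $v$.
\item[(F2)] If $i<J$, the phases of their followers increase by $1$ modulo
$t+2$. Followers whose new phase is $0$ move to $s(v)$. Then guides are
reassigned: each class of followers is spread over all classes of $v$, in
proportion to their masses.
\item[(F3)] If $i\geq1$, each particle of $v$ moves to $s(u)$, where $u$ is the
hub of which its guide is a member.
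\item[(F4)] Every open hub $h$ of level $i$ with $r(h)\leq|h|/2$ is closed, and
we set $h^*=v$. If $i<J$, we then make an \emph{attempt} at each of these $h$ in
turn.
\end{enumerate}

The reassignment in (F2) has the following effect, which we call
\emph{evenness}. Take any class of members of a hub $u$, and its followers in
some phase $\varphi$. The hubs of which they are members, and their positions
if $\varphi\neq0$, have the same distribution as for all followers in phase
$\varphi$ just after $u$ was formed. The only exception will be the phase $t+1$
once $u$ has been tapped.

Followers enter phase $1$ on the site of the hub being formed, and then stay
there. So, by evenness and induction on $\varphi$, the position of a follower
in phase $\varphi\geq1$ of a member of $u$ is distributed as the site reached
by the backward walk from $u$ in $\varphi-1$ steps (with the same exception).

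\medskip\noindent
\textbf{Attempt at a hub $h$ of level $i<J$.}
Let $E(h)$ be the set of ordinary hubs $u$ of level $i$, formed so far and not
yet tapped, such that
$$
s(h)\preceq s(u)\qquad\mbox{and}\qquad\pi(u,h)\geq1/2 .
$$
If $\sum_{u\in E(h)}r(u)<2L^{i+1}$, the attempt \emph{fails} and nothing
happens.

Otherwise all $u\in E(h)$ are tapped. Among the followers in phase $t+1$ of
their members, we \emph{select} those standing on vertices $\preceq s(h)$. The
mass selected from $u$ is $\pi(u,h)r(u)\geq r(u)/2$, so the total is at least
$L^{i+1}$. Divide the selected particles into equal parts with mass between
$L^{i+1}$ and $2L^{i+1}$, each part getting the same fraction of each class.
The parts form, one after the other, hubs of level $i+1$ with site $s(h)$. Each
of these formations is completed, with all attempts which it triggers, before
the next one starts.

\medskip
An attempt only creates finitely many hubs, all of higher levels. So every
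round terminates.

\begin{lem}\label{l:basic}
1. Particles only move upwards, and a follower is always $\preceq$ its guide.
The particles of level $i$ in an upper set $X$ have mass at most
$(t+2)^i\mu(X)$.
\\
2. If $(u,v)$ is an edge then $s(u)\preceq s(v)$. If moreover $u$ is ordinary,
the vertex $s(v)$ is played after $u$ is formed.
\end{lem}
\begin{proof}
1. A particle selected from $u$ goes from a vertex $\preceq s(h)$ to $s(h)$,
and then to $s(u)$, which is $\preceq$ its guide. Any other move of a follower
brings it to its guide. Guides are only reassigned among particles standing on
the same vertex. The bound on the mass follows by induction on $i$.

2. The first assertion follows from Point 1. The second one is clear at level
$0$. At level $i+1$, a particle of $u$ has phase $t+1$ and its guide is a member
of a tapped hub. Before being selected again, it must enter phase $0$ at some
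hub $z>u$ of level $i$, and then phase $1$ at some hub $z'$, where $(z,z')$ is
an edge. By induction, $s(z')$ is played after $z$ is formed. Finally,
$s(z')\preceq s(v)$.
\end{proof}

\subsection{An open hub gives little to each of its successors}

\begin{lem}\label{l:dilution}
Let $h$ and $v$ be ordinary hubs of level $n$ such that $h$ is open just before
$v$ is formed. Then $B(v,h)\leq2^n\eta$.
\end{lem}
\begin{proof}
1. We give a \emph{value} to each hub of level at most $n$. The value of a
particle is that of the hub of which it is a member. At level $n$, the hub $h$
has value $1$ and the others have value $0$. The value of a hub of level $i<n$
is the average value of the followers in phase $0$ of its particles just after
its formation. Initial hubs have value $0$.

A particle in phase $0$ takes part in no hub. So, by evenness, the total value
of a class of level $i<n$ always equals the total value of its followers in
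phase $0$. Therefore the total value of the ants of $R_x$, when $x$ is played,
is the mass of the members of $h$ among the visitors of $x$.

\medskip
2. For an ordinary hub $z$, let $\alpha(z)$ be the average value of its
particles just before it is formed. We show by induction on $i\leq n$ that
$\alpha(z)\leq2^i\eta$ for all ordinary $z\leq v$ of level $i$.

If $i=0$, then $z$ has mass $1$ and comes from a request which was not covered,
at a moment when $h$ was open or not yet formed. By Point 1, $\alpha(z)<\eta$.

Assume the claim for $i<n$. The followers entering phase $1$ at an ordinary hub
$z\leq v$ of level $i$ have average value $\alpha(z)\leq2^i\eta$. For
$1\leq\varphi\leq t$, those entering phase $\varphi+1$ at $z$ are, by evenness,
a mixture of the populations which were in phase $\varphi$ at the predecessors
of $z$, and their values have not changed. By induction on $\varphi$, the
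followers in phase $t+1$ of the members of an untapped hub have average value
at most $2^i\eta$. An attempt selects at least half of them, so the selected
particles have average value at most $2^{i+1}\eta$. Each new hub has the same
composition as the whole selection. This proves the claim for $i+1$.

\medskip
3. At level $n$ we have $\alpha(v)=B(v,h)$.
\end{proof}

\subsection{Long histories force hubs to be tapped}

An edge $(u,v)$ is \emph{cut} if $u$ is tapped before $v$ is formed.

\begin{lem}\label{l:escape}
Let $U$ be a set of at most $k^2$ ordinary hubs of level $i<J$, and let
$e\in U$. With probability at least $1/2$, the backward walk from $e$ leaves
$U$ or follows a cut edge during its first $T$ steps.
\end{lem}
\begin{proof}
Let $e=v_0,v_1,\ldots$ be the backward walk. Let $S$ be the event that
$v_0,\ldots,v_T$ are in $U$ and that none of the $T$ edges is cut. We show that
$\Pr(S)\leq1/2$.

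\medskip\noindent
1. \emph{Three kinds of blocks.}
Read a path of $T$ edges in the order of formation, and divide it into
$\nu=T/j=32t$ \emph{blocks} of $j$ edges. Consider a block whose last hub is
$\tau$. An edge $(h,v)$ of this block is \emph{timely} if $h^*$ is defined and
$v\leq h^*<\tau$. Its \emph{witness} is then the last hub $u$ of the path such
that $u\leq h^*$. Thus $h<u<\tau$. The block is
\begin{itemize}
\item[-] \emph{hasty} if it has no timely edge,
\item[-] \emph{unlucky} if it has a timely edge $(h,v)$ such that the attempt
at $h$ fails and the witness is in $E(h)$.
\end{itemize}
Call an index $a$ \emph{bad} if $\pi(v_a,v_{a+j})<1/2$.

Suppose that $S$ holds and take a block which is neither hasty nor unlucky. Let
$(h,v)$ be a timely edge with witness $u=v_a$. The edge by which the path
leaves $u$ is not cut and ends after $h^*$. So $u$ is still untapped after the
attempt at $h$. If $u$ were in $E(h)$, that attempt would have failed and the
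block would be unlucky. Since $s(h)\preceq s(u)$, we conclude that
$\pi(u,h)<1/2$. As $s(v_{a+j})\preceq s(h)$, the index $a$ is bad. Thus
\emph{on $S$, every block is hasty, is unlucky, or has a bad index in its
interior.}

\medskip\noindent
2. \emph{Hasty blocks, for the forward walk.}
Fix $\tau\in U$. From any ordinary hub $h$, the forward walk goes with
probability at most $1/2$ to a hub $v<\tau$ for which $v\leq h^*<\tau$ fails.
Indeed, if $h^*<\tau$, then such a $v$ comes after $h^*$, and at most half of
the mass of $h$ leaves after $h^*$. Otherwise $h$ stays open until $\tau$, and
less than half of its mass leaves before $\tau$.

The first $j-1$ steps of a hasty block ending at $\tau$ are all of this kind.
So the forward walk produces a hasty block ending in $U$ with probability at
most $\nu k^22^{1-j}$.

\medskip\noindent
3. \emph{Unlucky blocks, for the forward walk.}
Let $h$ be a hub at which the attempt fails, and let $r$ refer to the moment of
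this attempt. If $u\in E(h)$ then $u\leq h^*$. Conditioning on the last step
and using Lemma \ref{l:dilution}, we get $B^d(u,h)\leq2^J\eta$ for all
$d\geq1$.

Consider the event that the forward walk from $h$ reaches some $u\in E(h)$ in
$d$ steps, with $1\leq d\leq j$, and then goes to a hub formed after $h^*$. By
\eqref{eq:reverse}, its probability is at most
$$
\sum_{u\in E(h)}\sum_{d=1}^jF^d(h,u)\frac{r(u)}{|u|}
=\sum_{u\in E(h)}\frac{r(u)}{|h|}\sum_{d=1}^jB^d(u,h)
\leq\frac{2L^{i+1}}{L^i}\,j\,2^J\eta=\frac{2^{J+1}j}{L}.
$$
A block has $j$ edges. So, given the earlier blocks, it is unlucky with
probability at most $2^{J+1}j^2/L\leq1/16$. Hence at least $\nu/2$ blocks are
unlucky with probability at most $2^\nu16^{-\nu/2}=2^{-\nu}$.

\medskip\noindent
4. \emph{Back to the backward walk.}
By \eqref{eq:reverse}, the backward probability of a path in $U$ is at most
twice its forward probability. Sum over the $k^2$ or fewer possible values of
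$v_T$. The probability that $S$ holds and that there is a hasty block, or at
least $\nu/2$ unlucky ones, is at most
$$
2k^2\bigl(\nu k^22^{1-j}+2^{-\nu}\bigr)\leq1/4
$$
for large $k$.

Let $A_a$ be the event that $v_0,\ldots,v_a\in U$, and let $Y$ be the number of
bad indices $a<T$ such that $A_a$ holds. By Point 1, it remains to show that
$\Pr(Y\geq\nu/2)\leq1/4$. We shall prove that $\E Y\leq\nu/8$.

\medskip\noindent
5. \emph{An entropy bound.}
The idea is familiar from the entropy of random walks, cf.\ Kaimanovich \&
Vershik, 1983 \cite{kv}: if a walk has few possible endpoints, most of its
steps say little about the endpoint.

Let $q(u,z)$ be the probability that the backward walk from $u$ is, after $j$
steps, on a hub whose site is $\succeq s(z)$. A \emph{run} is a set of indices
$\Lambda=\{a_0,a_0+j,\ldots,a_0+t-j\}$. For a run $\Lambda$ and $z\in U$, let
$$
M_z=\prod_{a\in\Lambda}
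\frac{\mathbf 1[s(z)\preceq s(v_{a+j})]}{q(v_a,z)}\qquad(0/0=0).
$$
The Markov property gives $\E M_z\leq1$. If $v_{a_0+t}=z$, all the numerators
are $1$. Let
$$
Z_\Lambda=\mathbf 1[v_{a_0+t}\in U]
\sum_{a\in\Lambda}\bigl(1-q(v_a,v_{a_0+t})\bigr).
$$
Since $1-q\leq\ln(1/q)$, we have $\exp Z_\Lambda\leq1+\sum_{z\in U}M_z$. By
Jensen's inequality,
$$
\E Z_\Lambda\leq\ln(1+k^2)\leq j .
$$

\medskip\noindent
6. \emph{Bad indices.}
Given $v_0,\ldots,v_a$, the variables $1-\pi(v_a,v_{a+j})$ and
$1-q(v_a,v_{a+t})$ have the same expectation. It is the probability that, for
two independent backward walks from $v_a$, the site of the first after $t$
steps is not $\preceq$ the site of the second after $j$ steps. By Markov's
inequality,
$$
\E Y\leq2\sum_{a<T}\E\bigl[\mathbf 1_{A_a}(1-q(v_a,v_{a+t}))\bigr]
\leq2t+2\sum_{a<T}\E\bigl[\mathbf 1_{A_{a+t}}(1-q(v_a,v_{a+t}))\bigr],
$$
because $A_a\setminus A_{a+t}$ holds for at most $t$ values of $a$.

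Partition $\{0,\ldots,T-1\}$ into $Tj/t=32j^2$ runs. Suppose that $a$ is in the
run starting at $a_0$. Then $A_{a+t}$ implies $v_{a_0+t}\in U$. Also
$q(v_a,v_{a+t})\geq q(v_a,v_{a_0+t})$, because
$s(v_{a+t})\preceq s(v_{a_0+t})$. So a run $\Lambda$ contributes at most
$\E Z_\Lambda\leq j$ to the last sum, and
$$
\E Y\leq2t+64j^3=4t=\nu/8 .
$$
This completes the proof.
\end{proof}

\subsection{Two bounds on the past of a hub}

The first bound shows that the hypothesis $|U|\leq k^2$ holds where we need it,
whatever the length of the play.

\begin{lem}\label{l:few}
Consider the moment just after step (F2) in the formation of a hub $e$ of level
$i$. Let $V$ be the set of vertices $x\preceq s(e)$ for which no hub $g$ of
level $J$, formed so far, satisfies $x\preceq s(g)\preceq s(e)$. Then at most
$k^2$ hubs of level $i$, all ordinary, have their site in $V$.
\end{lem}
\begin{proof}
The initial hub of level $J$ shows that $0\notin V$. The set $V$ is
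\emph{convex}: it contains every vertex lying between two of its elements. Let
$H_n$ be the total mass of the hubs of level $n$ formed so far with site in
$V$. Then $H_J=0$. Fix $n$ with $i\leq n<J$. Observe that all attempts started
at level $n$ have been completed.

\medskip
1. List the hubs of level $n$ with site in $V$ in the order of formation. Cut
the list into groups, ending a group as soon as its mass reaches $4Tk_J$. The
hubs left over have mass less than $4Tk_J$. Let $U$ be a group and $m$ its
mass. By \eqref{eq:param} it has at most $k^2$ hubs.

By convexity, the hubs of $U$ in which a given particle takes part are
consecutive in its history. So the edges entering $U$ from outside have total
weight $w$ at most $k_n\leq k_J$. Let $\kappa(U)$ be the total weight of the
cut edges inside $U$.

Start the backward walk with mass $|u|$ on each $u\in U$, and stop it when it
leaves $U$. Since $\sum_vw(u,v)\leq|u|$, the mass on $u\in U$ never exceeds
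$|u|$. So at each step an edge $(u,v)$ carries at most $w(u,v)$. Lemma
\ref{l:escape} gives $m/2\leq T(k_J+\kappa(U))$, hence $m\leq4T\kappa(U)$.
Summing over the groups,
$$
H_n\leq4Tk_J+4T\kappa,
$$
where $\kappa$ is the total weight of the cut edges $(u,v)$ of level $n$ with
$s(u)\in V$.

\medskip
2. The cut edges leaving $u$ weigh at most the value of $r(u)$ when $u$ is
tapped. This is at most twice the mass selected from $u$. A particle selected
from $u$, where $s(u)\in V$, takes part in a hub of level $n+1$ and then moves
to $s(u)$. If it is later selected from some $u'$ with $s(u')\in V$, the site of
its new hub lies between $s(u)$ and $s(u')$, hence in $V$. So, for each
particle, all these selections but the first one lead to hubs with site in $V$.
Therefore $\kappa\leq2(H_{n+1}+k_J)$.

\medskip
3. We get $H_n+k_J\leq13T(H_{n+1}+k_J)$. Hence $H_i\leq(13T)^Jk_J\leq k^2$.
Every hub has mass at least $1$, and the lemma follows.
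\end{proof}

\begin{lem}\label{l:open}
Let $v$ be an ordinary hub of level $i$, and let $O$ be the set of hubs of
level $i$ which are open just before $v$ is formed. The backward walk from $v$
meets on average at most $j$ hubs of $O$.
\end{lem}
\begin{proof}
At that moment $r(h)>|h|/2$ for all $h\in O$. This has two consequences. First,
$\sum_{h\in O}|h|\leq2k_i\leq2k^2$. Second, the forward walk goes from $h\in O$
to a hub formed before $v$ with probability less than $1/2$.

So the forward walk from $h\in O$ meets $d$ hubs of $O$, counting $h$, with
probability at most $2^{1-d}$. By \eqref{eq:reverse}, the backward walk from
$v$ meets at least $d$ hubs of $O$ with probability at most $4k^22^{-d}$. The
expectation is at most $\sum_{d\geq1}\min(1,4k^22^{-d})\leq2\ell+3\leq j$.
\end{proof}

%
\section{Moving the cats: proof of Proposition \ref{p:step}}\label{s:cats}
%
We use the following integers, where $0\leq i\leq J$:
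$$
W=\lceil k_J/L^J\rceil,\qquad b=W^3,\qquad c=4(C'+jb)/\eta,
$$
$$
p_i=3c\,(9T)^i,\qquad P_i=3Tp_i=c\,(9T)^{i+1},\qquad Q=\sum_{i=0}^JP_ik_i .
$$
Observe that $p_0\geq c$, and $p_i\geq c+2P_{i-1}$ for $i\geq1$.

\subsection{Trunks, cash and notes}\label{ss:cash}

Order the ordinary hubs of level $J$ by the transitive closure of the edges.
Each hub is maximal when it is formed. Incomparable hubs have no particles in
common, so the width is at most $W$. By Theorem \ref{thm:felsner}, each hub can
be appended, when it is formed, to one of $W^2$ chains. We call them
\emph{trunks}, and let each of them start with the initial hub. Sites increase
along a trunk.

A \emph{stock cat} belongs to a trunk and stands on the site of one of its
hubs. Each stock cat is represented by one unit of \emph{cash}, which can be
divided into rational shares. The \emph{place} of a share is the vertex of its
cat. There will also be \emph{notes}, which are divisible claims on cats that
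have left the stock. Notes too have a place.

Cash and notes are kept by \emph{holders}: trunks, teams, bundles, desks and
purses. Each holder has a vertex; that of a trunk is the site of its last hub.
We maintain the following invariant.
\begin{itemize}
\item[$(*)$] \emph{The place of all that a holder keeps is $\preceq$ the vertex
of this holder.}
\end{itemize}
Initially, each trunk gets $\lfloor Q/b\rfloor$ units of cash and the purses of
\S\ref{ss:purses} get $Q$ units in total. The corresponding stock cats stand on
$0$ and belong to the first trunk. No other cat is ever used.

\begin{lem}\label{l:withdraw}
A holder with at least $W^2$ units of cash can give up one unit and take a
whole cat out of the stock, standing $\preceq$ its vertex, without breaking
$(*)$.
\end{lem}
\begin{proof}
For some trunk, its shares in the cats of this trunk add up to at least $1$.
Take the highest of these cats in which it has a share. The holder gets the
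other shares in this cat by giving equal shares in the other cats in exchange.
For the other holders, places can only go down.
\end{proof}

\subsection{Teams}\label{ss:teams}

Every open hub $v$ has a \emph{team}, with vertex $s(v)$. When $v$ is formed,
its particles pay the team $c$ units of cash per unit of mass, and receive as
many notes of the team (cf.\ \S\ref{ss:purses}). These notes have place $s(v)$.

The team plays its own game $G(|v|/\eta)$, with the given strategy of density
$C'$. This is possible because $|v|/\eta\leq2L^{J+2}=k'$. The ants of this game
are the particles of $v$, with masses multiplied by $1/\eta$. Its vertex $0$
corresponds to $s(v)$. Its requests come from the main game, as follows.
\begin{itemize}
\item[-] If $x$ is covered, choose an open hub $v$ which has members of mass at
least $\eta$ among the visitors.
\item[-] If $x$ is not covered, let $v$ be the new hub of level $0$ with site
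$x$, once its team has been paid.
\end{itemize}
In both cases, choose members of $v$ of mass exactly $\eta$ among the visitors.
They are the next request in the game of the team of $v$, and the new vertex of
that game corresponds to $x$. The notes which these particles have received
from the team, and which they still carry, get place $x$.

Particles move upwards, so this correspondence of vertices preserves the order.
Hence the moves of the team's strategy can be made in the main game. \emph{In
particular, a cat is put on $x$.}

Whenever this strategy needs a new cat from its vertex $0$, the team gets one
by Lemma \ref{l:withdraw}. This happens at most $C'|v|/\eta$ times, so that the
team always keeps at least $(c-C'/\eta)|v|\geq W^2$ units of cash. Its cats and
its cash always add up to $c|v|$, the amount of its notes.

\subsection{Bundles and desks}\label{ss:bundles}

When a hub is closed, its team stops playing and is divided into bundles.

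\begin{lem}\label{l:bundles}
The cats of a team can be divided into non empty groups of at most $b$ cats,
and each group can be moved up to a single vertex, in such a way that $4b$
notes of the team with places $\succeq$ this vertex can be assigned to each
group, no note being assigned twice.
\end{lem}
\begin{proof}
We work in the game of the team; $\mu$, $N$ and upper sets refer to this game.
Let $Z$ be the set of vertices occupied by its cats. Then $0\notin Z$ and
$|Z|\leq C'k'\leq k^3$.

\medskip
1. We first cover $Z$ by chains, such that every upper set $X$ meets at most
$j\mu(X)$ of them. Sample ants by a Poisson process with intensity
$\theta=\ln(4k^3)$. A sampled ant gives the chain of those vertices of $Z$ whose
requests contain it. These chains fail to cover $Z$ with probability at most
$k^3e^{-\theta}=1/4$.

For a non empty antichain $A\subseteq Z$, let $X_A$ be the upper set which it
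generates. The requests of $A$ are disjoint, so $\mu(X_A)\geq|A|$. A Poisson
variable with mean $\lambda$ exceeds $3\lambda$ with probability at most
$(e^2/27)^\lambda\leq e^{-\lambda}$. So the probability that some $X_A$
contains more than $3\theta\mu(X_A)$ sampled ants is at most
$\sum_{a\geq1}k^{3a}e^{-\theta a}=1/3$.

Take a sample which avoids both events. A chain which meets $X$ comes from an
ant standing in $X_A\subseteq X$, where $A$ is the set of minimal elements of
$X\cap Z$. Since $3\theta\leq j$, the wanted cover exists. It can be found by
exhaustive search.

\medskip
2. Assign each cat to a chain through its vertex. On each chain, form groups of
$b$ consecutive cats starting from the top; the lowest group may be smaller.
Move each group to the vertex of its highest cat. An upper set $X$ with
$0\notin X$, which contained $N(X)$ cats before these moves, now contains at
most
$$
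N(X)/b+j\mu(X)\leq(C'/b+j)\mu(X)
$$
groups. The notes with place in $X$ amount to
$c\eta\,\mu(X)=4b(C'/b+j)\mu(X)$. Taking for $X$ the upper set generated by any
family of groups, this is Hall's condition for the wanted assignment of
divisible notes.
\end{proof}

\noindent
\textbf{Bundles.}
Each group of Lemma \ref{l:bundles} becomes a \emph{bundle}, whose vertex is
the vertex of its cats. The $4b$ notes assigned to it become \emph{bundle
notes}. They stay with their holders, and their place is lowered to the vertex
of the bundle. A bundle with $b'$ cats gets $4b-b'$ units of cash from the
team. The remaining cash of the team equals the amount of its unassigned notes.
These notes are cancelled and replaced by that cash, whose places are
$\preceq$ the site of the hub, hence $\preceq$ those of the notes. The team
then disappears. Invariant $(*)$ is preserved.

\medskip\noindent
\textbf{Desks.}
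Suppose that a hub $g$ is appended to a trunk. For each existing bundle whose
vertex is $\preceq s(g)$ and which has no desk on this trunk yet, the trunk
opens a \emph{desk} with vertex $s(g)$ and gives it one unit of cash.

A purse whose vertex is $\succeq$ that of the desk can \emph{redeem} its notes
of this bundle, by exchanging them for the cash of the desk. Each time the desk
has received a whole unit of notes, this unit is cancelled and one cat of the
bundle moves to the vertex of the desk. The cat becomes a stock cat of the
trunk, and the desk gets the new unit of cash. Then the exchange can go on.

Thus the cats and the cash of a bundle always add up to the amount of its
uncancelled notes. When its last cat leaves, the bundle is dissolved: all its
notes, in purses or at desks, are cancelled and replaced by its cash, and each
of its desks returns one unit of cash to its trunk and disappears. All these
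operations preserve $(*)$.

\begin{lem}\label{l:desks}
A trunk always has the cash needed to open a desk.
\end{lem}
\begin{proof}
An existing bundle has had fewer than $b$ of its $4b$ notes cancelled, and at
most $W^2\leq b$ are at desks. So at least $2b$ are in purses. The purses always
contain $Q$ units in total (cf.\ \S\ref{ss:purses}). Hence at most
$\lfloor Q/b\rfloor$ bundles exist at any moment, and each has at most one desk
on a given trunk.
\end{proof}

\subsection{Purses}\label{ss:purses}

The particles of level $i$ carry \emph{private purses} containing $p_i$ units
per unit of mass. The vertex of such a purse is the position of the particle.
Each hub $u$ of level $i$ has a \emph{common purse}, with vertex $s(u)$,
containing $(P_i-p_i)r(u)$ units. These amounts count cash and notes together,
and they add up to $Q$. Initially the purses contain only cash.

When an ordinary hub $v$ of level $i$ is formed, we perform steps (P1)--(P4)
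between (F2) and (F3), and step (P5) between (F3) and (F4).
\begin{enumerate}
\item[(P1)] If $i=J$, append $v$ to its trunk and open the desks.
\item[(P2)] The particles of $v$ empty their private purses into the common
purse of $v$. From the common purse of each hub $u$, they also bring their part
of every kind of content, in proportion to their mass among the members of $u$.
The common purse of $v$ now contains $P_i|v|$ units.
\item[(P3)] This purse redeems all its notes of bundles which have a desk with
vertex $\preceq s(v)$.
\item[(P4)] It hands out $p_i$ units of \emph{cash} per unit of mass to the
private purses. Of these, $c$ units per unit of mass are paid to the team of
$v$ in exchange for its notes.
\item[(P5)] Let $i\geq1$, so that each particle of $v$ was selected from some
hub $u$ of level $i-1$ and now stands on $s(u)$. The bundle notes which were in
the common purse of $u$ when it was tapped are allotted evenly to all particles
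selected from $u$. The particles of $v$ buy their allotment, as far as it still
exists, with cash from their private purses.
\end{enumerate}

In (P5) the notes amount to at most $P_{i-1}r(u)$ and the selected mass is at
least $r(u)/2$. So the price is at most $2P_{i-1}\leq p_i-c$ per unit of mass,
and it can be paid. All steps preserve $(*)$ and the prescribed amounts. Note
also that, once the attempt which taps $u$ is completed, all bundle notes which
were in the common purse of $u$ have left it.

It remains to show that (P4) is possible.

\subsection{Cash never runs out}

\begin{lem}\label{l:solvent}
After step (P3) for a hub $e$ of level $i$, the common purse of $e$ contains at
least $p_i|e|$ units of cash.
\end{lem}
\begin{proof}
By induction we may assume that all earlier steps were possible. We bound the
amount of notes in the purse. Let $e=v_0,v_1,\ldots$ be the backward walk.

\medskip\noindent
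1. \emph{Where the notes come from.}
A note in the purse of $e$ was carried in a private purse along some edge
$(v_{a+1},v_a)$, and then went through the common purses of
$v_a,\ldots,v_0$. Transfers in (P2) are proportional, and a common purse
receives no notes after its own step (P2). So, by \eqref{eq:reverse}, the notes
which arrive along a given path $v_{a+1},\ldots,v_0$ amount to at most $p_i|e|$
times the backward probability of this path.

Among them, those issued by the team of $v_{a+1}$ amount to at most $c|e|$
times this probability. The others were bought in (P5), and were bundle notes
before $v_a$ was formed.

\medskip\noindent
2. \emph{A stopping time.}
Let $V$ be as in Lemma \ref{l:few}. Let $\sigma$ be the least $a$ such that
$s(v_a)\notin V$ or the edge $(v_{a+1},v_a)$ is cut. If $i=J$ then $\sigma=0$.
If $i<J$, Lemma \ref{l:few} allows us to apply Lemma \ref{l:escape} repeatedly
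to the set of hubs of level $i$ formed so far with site in $V$. This gives
$\Pr(\sigma>nT)\leq2^{-n}$ for all $n$. In both cases $\E\sigma\leq2T$.

So the notes with $a\leq\sigma$ amount to at most $(2T+1)p_i|e|$.

\medskip\noindent
3. \emph{Older bundle notes are gone.}
Consider a note with $a>\sigma$, and let $u=v_{\sigma+1}$. The hub $u$ is
ordinary, and the note entered its common purse when $u$ was formed. Suppose
that it was already a bundle note just before $u$ was formed. We show that it
cannot be in the purse of $e$ after (P3).

If the edge $(u,v_\sigma)$ is cut, then the note left the purse of $u$ before
$v_\sigma$ was formed, and so did not follow this path.

Otherwise $s(v_\sigma)\notin V$. So some hub $g\leq e$ of level $J$ satisfies
$s(v_\sigma)\preceq s(g)\preceq s(e)$. By Lemma \ref{l:basic}, the vertex
$s(v_\sigma)$ was played after $u$ was formed. Hence $g$ was formed after $u$,
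and so after the bundle. By $(*)$, the vertex of the bundle is
$\preceq s(u)\preceq s(g)$. Unless it has been dissolved, the bundle therefore
has a desk on the trunk of $g$ with vertex $\preceq s(g)\preceq s(e)$. In
either case, none of its notes remains after (P3).

\medskip\noindent
4. \emph{The other older notes are few.}
By Points 1 and 3, a remaining note with $a>\sigma$ was issued by the team of
$v_{a+1}$, and this hub was open just before $v_{\sigma+1}$ was formed. Now,
$\sigma+1$ is a stopping time. By the Markov property and Lemma \ref{l:open},
these notes amount to at most $cj|e|$.

\medskip
Altogether the notes amount to at most $(2T+1+j)p_i|e|\leq(P_i-p_i)|e|$. The
rest of the purse is cash.
\end{proof}

The strategy is now well defined and puts a cat on every new vertex. It is
computable, since it handles finitely many rational numbers in each round.

\subsection{The density of the strategy}

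Let $X$ be an upper set with $0\notin X$. Every cat in $X$ belongs to the
stock, to a team or to a bundle. The number of stock cats in $X$ is the amount
of cash with place in $X$.

\medskip\noindent
1. \emph{Teams and bundles.}
For each team or bundle, we claim that its cats in $X$ and its cash with place
in $X$ add up to at most the amount of its notes with place in $X$.

If its vertex is in $X$, then all its notes have their place in $X$, and they
equal the total of its cats and its cash. If the vertex of a bundle is not in
$X$, it has neither cats nor cash in $X$. If the vertex of a team is not in $X$,
it has no cash in $X$, by $(*)$. The vertices of its game which correspond to
vertices of $X$ then form an upper set not containing $0$. Let $y$ be the
measure of the ants of that game in this upper set. The team has at most $C'y$
cats in $X$, whereas its notes with place in $X$ amount to $c\eta y\geq C'y$.

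This proves the claim. It follows that $N(X)$ is at most the amount of cash and
notes with place in $X$ kept by purses, trunks and desks. By $(*)$, only holders
with vertex in $X$ contribute.

\medskip\noindent
2. \emph{Purses.}
If the site of a hub is in $X$, so are all its members. By Lemma \ref{l:basic},
the purses contribute at most
$$
\sum_{i=0}^JP_i(t+2)^i\mu(X)=\frac Qk\,\mu(X).
$$

\medskip\noindent
3. \emph{Trunks and desks.}
Together they keep at most $W^2Q/b=Q/W$ units. They contribute only if $X$
contains the site of an ordinary hub of level $J$. In that case Lemma
\ref{l:basic} gives $L^J\leq(t+2)^J\mu(X)$, so that $\mu(X)\geq k/W$. Hence they
also contribute at most $(Q/k)\mu(X)$.

\medskip\noindent
4. \emph{Conclusion.}
The strategy has density $2Q/k$, which is an integer. By \eqref{eq:param},
$$
W\leq2k_J/L^J\leq4L^6k/k'\ ,\qquad
Q\leq2P_Jk_J=2c\,(9T)^{J+1}k_J\leq2cL^{10}k .
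$$
Since $64j\leq L$, we have $jb\leq L^{19}(k/k')^3$, and so
$c\leq4L^{21}(C'+(k/k')^3)$. Therefore
$$
2Q/k\leq16L^{31}\bigl(C'+(k/k')^3\bigr)\leq L^{32}\bigl(C'+(k/k')^3\bigr).
$$
This proves Proposition \ref{p:step}, and with it Theorems \ref{thm:coding} and
\ref{thm:game}.\hfill$\Box$

\end{document}
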